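# Full counting statistics of impenetrable multicomponent gases between arbitrary reservoirs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the component-resolved full counting statistics of an impenetrable gas after two thermal reservoirs are joined through a defect. The temperatures, chemical potentials and counting fields are all arbitrary. For $n$ cuts, the generating function is one Fredholm determinant plus $n$ single contour integrals of Fredholm determinants. We prove a joint large deviation principle on any number of rays $x=vt$, with an explicit rate function, whether or not the defect has bound states. When the reservoirs differ in composition, the component currents violate the Landauer–Büttiker formula and a spin domain wall forms. We obtain the velocity and limit law of the wall, and show that M-Wright fluctuations occur along its ray.

*Introduction.—* For free fermions, the full counting statistics (FCS) of particle numbers is a determinant [1,2], also after a quench across a defect [3]. Pâţu, Gamayun and Moca [4] extended this to a gas with $\kappa$ impenetrable components. Their determinant describes one interval in three cases: (A) one reservoir is empty, (B) both are balanced, or (C) the counting ignores the components. Their long-time formula concerns transfer across the junction in cases (A) and (C), and it excludes bound states. Component-resolved counting between gases of different composition is not covered.

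At the junction itself more is known. Krajnik et al. [5,6] expressed the colour transfer of classical single-file systems through the particle transfer, and found M-Wright fluctuations and dynamical phase transitions. The same composition rule gives the M-Wright law in the infinite-$U$ Hubbard chain [7,8]. Most recently, Moca, Pâţu and Dóra [9] treated unequal polarizations at the central cut of that chain, at uniform filling and infinite temperature, with tails obtained by contraction.

Here we remove restrictions (A)–(C) and count at any number of positions at once. We then derive the long-time behaviour from the microscopic dynamics, on all rays and for every compactly supported defect. The exact formula is derived in the main text. The estimates behind the infinite-volume and long-time limits are proved in the End Matter.

*Model and setup.—* The particles are all bosons or all fermions, with an infinite contact repulsion. We set $\hbar=k_B=2m=1$. The one-body Hamiltonian for $t\le0$ is $h_0=-\partial_z^2+V_I$ with a hard wall at $z=0$. For $t>0$ it is $h=-\partial_z^2+V_F$, and we write $U=U_t=e^{-ith}$.

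Both potentials are real finite measures supported in $(-d,d)$, which includes $\delta$ barriers. Either may have bound states. The transmission probability of $V_F$ is $T(k)$. The gas is confined to $[-\ell,\ell]$, and $\ell\to\infty$ is taken before $t\to\infty$.

Side $S\in\{L,R\}$ starts at inverse temperature $0<\beta_S<\infty$ with chemical potentials $\mu_{S,\sigma}$. With $\zeta_S=\sum_\sigma e^{\beta_S\mu_{S,\sigma}}$, define
$$
\theta_S(\epsilon)=\frac{\zeta_S}{\zeta_S+e^{\beta_S\epsilon}},\qquad
\nu_{S,\sigma}=\frac{e^{\beta_S\mu_{S,\sigma}}}{\zeta_S},\qquad
\xi_S(\boldsymbol\lambda)=\sum_\sigma\nu_{S,\sigma}e^{\lambda_\sigma}.\tag{1}
$$
We call $\nu_S$ the composition of side $S$. Let $P_S$ project on that side, and put $\theta=\sum_SP_S\theta_S(h_0)$ and $K_S=UP_S\theta U^\dagger$.

In the sector $z_1<\dots<z_N$, the Hamiltonian is that of free spinless fermions and does not act on the sequence of components [4,10]. The initial Gibbs weight factorizes in the same way. The positions are therefore those of free fermions with one-body density matrix $\theta$.

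Let $N_L$ be the initial number of particles on the left. Particle $j$ is *left-type* if $j\le N_L$, and *right-type* otherwise. Given $N_L$ and the positions, the components are independent, with law $\nu_L$ or $\nu_R$ according to type.

*Full counting statistics.—* The transfer of component $\sigma$ across a cut at $x$ is
$$
Q_\sigma(x)=N_{(x,\infty),\sigma}(t)-N_{(0,\infty),\sigma}(0).
$$
The measurement at time zero commutes with the initial state. Write $\mathbf Q=(Q_1,\dots,Q_\kappa)$ and $Q=\sum_\sigma Q_\sigma$. For $x_1<\dots<x_n$ and $\boldsymbol\lambda_i\in\mathbb C^\kappa$, we study
$$
\chi=\Big\langle\exp\sum_{i=1}^n\boldsymbol\lambda_i\cdot\mathbf Q(x_i)\Big\rangle .\tag{2}
$$
The interval FCS $\chi_{[x,y]}$ of Ref. [4] is the case $n=2$, $\boldsymbol\lambda_1=-\boldsymbol\lambda_2=\boldsymbol\lambda$. Transfer across the junction is the case $n=1$, $x_1=0$.

We use the notation $q^\pm=\max(\pm q,0)$, componentwise for vectors. Since the order of the particles is conserved:

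(∗) If $Q(x)\ge0$, then $\mathbf Q(x)$ counts the components of the last $Q(x)$ left-type particles. If $Q(x)\le0$, then $-\mathbf Q(x)$ counts those of the first $Q(x)^-$ right-type particles.

*Determinant representation of the FCS.—* For nonzero $w_1,\dots,w_n$, set $g(z)=\prod_{i:x_i<z}w_i$ and $\omega=\prod_iw_i$. The free-fermion trace formula [2] gives
$$
Z(w_1,\dots,w_n)=\Big\langle\prod_iw_i^{Q(x_i)}\Big\rangle
=\det\!\big[1+\theta^{1/2}\big(\omega^{-P_R}U^\dagger gU-1\big)\theta^{1/2}\big].\tag{3}
$$
In the box this equals $\det[1+K_L(g-1)+K_R(g/\omega-1)]$, so it is built from the kernels of Ref. [4]. Section I shows that (3) converges to a Fredholm determinant on the line; compare Ref. [11].

Let $\bar{\boldsymbol\lambda}_i=\boldsymbol\lambda_1+\dots+\boldsymbol\lambda_i$, with $\bar{\boldsymbol\lambda}_0=0$, and
$$
a_i=\frac{\xi_L(\bar{\boldsymbol\lambda}_i)}{\xi_L(\bar{\boldsymbol\lambda}_{i-1})},\qquad
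b_i=\frac{\xi_R(\bar{\boldsymbol\lambda}_i-\bar{\boldsymbol\lambda}_n)}{\xi_R(\bar{\boldsymbol\lambda}_{i-1}-\bar{\boldsymbol\lambda}_n)} .\tag{4}
$$
Our first result holds for all reservoirs and all times:
$$
\boxed{\;\chi=Z(a_1,\dots,a_n)+\sum_{i=1}^n\oint\frac{dw}{2\pi i}\,
\frac{(a_i-b_i)\,Z(a_1,\dots,a_{i-1},w,b_{i+1},\dots,b_n)}{(w-a_i)(w-b_i)}\;}\tag{5}
$$
The contour is a counterclockwise circle around $0$ that leaves $a_i$ and $b_i$ outside. Counting fields at which one of the $\xi$'s in (4) vanishes are reached by continuity, since $\chi$ is entire.

To prove (5), write $q_i=Q(x_i)$ and average over the components. A left-type particle with exactly $j$ cuts to its left contributes $\xi_L(\bar{\boldsymbol\lambda}_j)=a_1\cdots a_j$. A right-type particle in the same place contributes $\xi_R(\bar{\boldsymbol\lambda}_j-\bar{\boldsymbol\lambda}_n)=(b_{j+1}\cdots b_n)^{-1}$. By (∗),
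$$
\chi=\Big\langle\prod_ia_i^{q_i^+}\,b_i^{-q_i^-}\Big\rangle .\tag{6}
$$
For one cut at the origin, this is the composition rule of Refs. [6–9].

Inverting (3) directly would take $n$ nested integrals. The ordering $q_1\ge\dots\ge q_n$ avoids this. Put $M_i=\prod_{j\le i}a_j^{q_j}\prod_{j>i}b_j^{q_j}$. The product in (6) equals $M_k$, where $k$ is the number of positive $q_j$, and
$$
M_k=M_n+\sum_{i=1}^n(M_{i-1}-M_i)\,1_{q_i\le0}.
$$
The terms $M_{i-1}$ and $M_i$ differ only in their $i$th factor. For every integer $q$,
$$
(b^q-a^q)\,1_{q\le0}=\oint\frac{dw}{2\pi i}\,\frac{(a-b)\,w^q}{(w-a)(w-b)} .
$$
Taking the expectation gives (5).

For an interval, $(a_1,a_2)=(\xi_L,\xi_L^{-1})$ and $(b_1,b_2)=(\xi_R,\xi_R^{-1})$. In cases (B) and (C) we have $\xi_L=\xi_R$, so the integrals vanish. They also vanish if the right side is empty, because $Z$ is then regular at $w=0$. Up to reflection, these are the three cases of Ref. [4].

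*Densities and particle currents.—* From now on both sides are occupied. We abbreviate $\int_k=\int_{-\infty}^\infty dk/2\pi$, and inside such integrals $\theta_S=\theta_S(k^2)$. Let $\rho_S=\int_k\theta_S$. Taking $S=R$ for $v\ge0$ and $S=L$ for $v<0$, define
$$
\bar q(v)=-v\rho_S+\int_k(2k-|v|)^+\,T\,(\theta_L-\theta_R),\tag{7}
$$
$$
D(v)=|v|\int_k\theta_S(1-\theta_S)+\int_k(2k-|v|)^+\big[T(\theta_L+\theta_R-2\theta_L\theta_R)-T^2(\theta_L-\theta_R)^2\big].\tag{8}
$$
Here $D>0$, and $J=\bar q(0)$ is the Landauer–Büttiker charge current. The function $\rho(v)=-\bar q'(v)\ge\rho_S/2$ is the ballistic density profile, as for free fermions [12,13].

We show in Secs. III and IV that
$$
\langle Q(x)\rangle=t\,\bar q(x/t)+O(1),\qquad
\frac{Q(x)-\langle Q(x)\rangle}{\sqrt t}\;\Rightarrow\;\sqrt{D(v)}\,\mathcal N .\tag{9}
$$
The error in the mean is uniform in $x$ and $t\ge1$. The convergence in law holds whenever $x/t\to v$, and $\mathcal N$ is a standard Gaussian.

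By (∗), $\langle Q_\sigma\rangle=\nu_{L,\sigma}\langle Q^+\rangle-\nu_{R,\sigma}\langle Q^-\rangle$. The steady component currents are therefore
$$
j_\sigma=\lim_{t\to\infty}\frac{\langle Q_\sigma(0)\rangle}{t}=\nu_{L,\sigma}J^+-\nu_{R,\sigma}J^- .\tag{10}
$$
The whole current carries the upstream composition. For $J\ge0$, the componentwise Landauer–Büttiker expression, Eq. (15) of Ref. [4], differs from (10) by
$$
(\nu_{L,\sigma}-\nu_{R,\sigma})\int_k(2k)^+\,T\,\theta_R .
$$
That expression is thus correct in cases (A) and (B), but fails for any two occupied reservoirs of different composition.

If $J=0$, all $j_\sigma$ vanish and
$$
\langle Q_\sigma(0)\rangle=(\nu_{L,\sigma}-\nu_{R,\sigma})\sqrt{D(0)\,t/2\pi}+o(\sqrt t).\tag{11}
$$
This extends the $\sqrt t$ law of Refs. [6,9] to transport through a defect. It includes the points where thermal and chemical driving cancel.

The FCS of a fixed interval can also be determined. With $\chi_S=\det[1+(\xi_S(\boldsymbol\lambda)-1)P_{[x,y]}(K_L+K_R)]$ and some $c>0$,
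$$
\chi_{[x,y]}=\begin{cases}
\chi_L+O(e^{-ct}),&J>0,\\[2pt]
\tfrac12(\chi_L+\chi_R)+o(1),&J=0,\\[2pt]
\chi_R+O(e^{-ct}),&J<0.
\end{cases}\tag{12}
$$
For $J\ne0$, the bound-state oscillations found in Refs. [3,4] thus carry the upstream composition as well. For $J=0$, the local state is an equal mixture of the two compositions.

*Spin domain wall.—* Let $z_*$ be the position of the last left-type particle. As for a tracer in a single file [14,15], $z_*>x$ exactly when $Q(x)\ge1$. At any time, then,
$$
\mathbb P(z_*>x)=\oint_{|w|>1}\frac{dw}{2\pi i}\,\frac{Z(w)}{w(w-1)},
$$
where $Z$ has a single cut at $x$.

The function $\bar q$ has a unique zero $v_*$, which has the sign of $J$. With $D_*=D(v_*)$, we obtain
$$
\frac{z_*-v_*t}{\sqrt t}\;\Rightarrow\;\sqrt{D_*}\left[\frac{\mathcal N^+}{\rho(v_*+0)}-\frac{\mathcal N^-}{\rho(v_*-0)}\right].\tag{13}
$$
For $J\neq0$ this law is Gaussian. For $J=0$ the wall straddles the defect, where $\rho$ can jump, and the two sides then have different widths.

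Anomalous spin fluctuations travel with the wall. Take real weights $c_\sigma$ with $\sum_\sigma c_\sigma\nu_{S,\sigma}=0$ on both sides, and put $\sigma_S^2=\sum_\sigma c_\sigma^2\nu_{S,\sigma}$. With an independent standard Gaussian $\mathcal N'$,
$$
t^{-1/4}\,\mathbf c\cdot\mathbf Q(v_*t)\;\Rightarrow\;D_*^{1/4}\big(\sigma_L^2\mathcal N^++\sigma_R^2\mathcal N^-\big)^{1/2}\mathcal N' .\tag{14}
$$
For $\sigma_L=\sigma_R$ this is the M-Wright law, now at arbitrary bias and transmission. In balanced equilibrium with $T=1$, we get $v_*=0$ and $D_*=\kappa/[\pi\beta(\kappa+e^{-\beta\mu})]$, in agreement with Ref. [4].

*Long-time asymptotics.—* Let $x_i/t\to v_i$, and let $s_1,\dots,s_n$ be real. Put
$$
f(v)=\sum_{i:v_i<v}s_i,\qquad s=\sum_is_i,\qquad X=e^{f(-v)},\qquad Y=e^{f(v)-s}.
$$
Section II proves that $t^{-1}\ln Z(e^{s_1},\dots,e^{s_n})$ converges to
$$
\begin{aligned}
\mathcal F=\int_0^\infty\!dv\int_k\ln\Big\{&(1-\theta_L+\theta_LX)(1-\theta_R+\theta_RY)\\
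&+1_{2k>v}\,T\big[\theta_L(1-\theta_R)(e^sY-X)+\theta_R(1-\theta_L)(e^{-s}X-Y)\big]\Big\}.
\end{aligned}\tag{15}
$$
Neither $V_I$ nor the bound states enter. The form of (15) agrees with the quasiparticle picture of Refs. [16,17], in which the defect correlates the mirror rays $\pm v$.

For one ray, with $S$ chosen as in (7), it becomes
$$
\begin{aligned}
\mathcal F_v(s)={}&|v|\int_k\ln\big(1-\theta_S+\theta_Se^{-s\,\mathrm{sgn}\,v}\big)\\
&+\int_k(2k-|v|)^+\ln\Big\{1+T\big[(e^s-1)\theta_L(1-\theta_R)+(e^{-s}-1)\theta_R(1-\theta_L)\big]\Big\}.
\end{aligned}\tag{16}
$$
Its first two derivatives at $s=0$ are $\bar q(v)$ and $D(v)$. At $v=0$ it is the Levitov–Lesovik formula, for which Ref. [18] gives a proof in lattice models.

Let $I$ be the Legendre transform of $\mathcal F$. For $\mathbf q_1,\dots,\mathbf q_n\in\mathbb R^\kappa$, let $q_i=\sum_\sigma q_{i,\sigma}$ and
$$
\mathbf m_i^L=\mathbf q_i^+-\mathbf q_{i+1}^+,\qquad \mathbf m_i^R=\mathbf q_i^--\mathbf q_{i-1}^-,\qquad \mathbf q_{n+1}^+=\mathbf q_0^-=0 .
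$$
Call $\mathbf q$ *admissible* if no $\mathbf q_i$ has entries of both signs and every $\mathbf m_i^S$ is nonnegative.

The vector $(\mathbf Q(x_i)/t)_{i\le n}$ obeys a large deviation principle with speed $t$ (Sec. V). Its rate function is $+\infty$ outside the admissible set, and on that set it is
$$
\boxed{\;\mathcal I(\mathbf q)=I(q_1,\dots,q_n)+\sum_{i,S}H(\mathbf m_i^S|\nu_S),\qquad
H(\mathbf m|\nu)=\sum_\sigma m_\sigma\ln\frac{m_\sigma}{\nu_\sigma\sum_{\sigma'}m_{\sigma'}}\;}\tag{17}
$$
For all real counting fields,
$$
\lim_{t\to\infty}\frac{\ln\chi}{t}=\max_{q\in\mathbb R^n}\Big[\sum_i\big(q_i^+\ln a_i-q_i^-\ln b_i\big)-I(q)\Big].\tag{18}
$$
For one cut at the origin, these formulas have the dressed form of Refs. [6,9], with the charge input now proved. For $\kappa\ge2$ and one cut, $\mathcal I$ is finite exactly on two opposite orthants. It is therefore not convex and cannot be recovered from (18).

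Finally, the wall has exponential tails:
$$
\lim_{t\to\infty}t^{-1}\ln\mathbb P(z_*>vt)=\min_s\mathcal F_v(s)\qquad(v>v_*).\tag{19}
$$
The same expression governs $\mathbb P(z_*\le vt)$ for $v<v_*$.

*Conclusions.—* Equation (5) gives the component-resolved FCS for any pair of thermal reservoirs and any set of cuts, using only one-dimensional contour integrals. Equations (15) and (17) give its joint large deviations on all rays. The contour terms describe a domain wall, whose motion decides which reservoir sets the steady composition. The asymptotic results assume positive temperatures. Zero temperature and finite repulsion are not treated here.

# End Matter

## I. Trace-class bounds and the thermodynamic limit

We write $p=-i\partial_z$. The trace and Hilbert–Schmidt norms are $\|\cdot\|_1$ and $\|\cdot\|_2$. Constants $C$ do not depend on $t$ or $\ell$.

Let $\Gamma=(p^2+c)^{-1/2}$, on the line or in the box. The operator $\Gamma V\Gamma=\int V(dz)\,|\Gamma\delta_z\rangle\langle\Gamma\delta_z|$ has trace norm at most $|V|(\mathbb R)/(2\sqrt c)$. Fix $c$ so that this is at most $1/2$ for both potentials. If $1-\Pi$ is the projector on $\Gamma\delta_0$, then
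$$
\begin{aligned}
(h+c)^{-1}&=\Gamma(1+\Gamma V_F\Gamma)^{-1}\Gamma=\Gamma^2+\Gamma\Sigma_F\Gamma,\\
(h_0+c)^{-1}&=\Gamma\Pi(1+\Pi\Gamma V_I\Gamma\Pi)^{-1}\Pi\Gamma=\Gamma^2+\Gamma\Sigma_I\Gamma,
\end{aligned}\tag{20}
$$
with $\|\Sigma_{I,F}\|_1\le C$. The forms $h+c$ and $\Gamma^{-2}$ are equivalent, so $\|\Gamma^{-1}U\Gamma\|\le C$.

The operator $B_0=(h_0+c)\theta^{1/2}$ is bounded. Since $U$ commutes with $h$, Eq. (20) gives
$$
U\theta^{1/2}=\Gamma^2UB_0+\Gamma\big[\Sigma_F\Gamma U+(\Gamma^{-1}U\Gamma)(\Sigma_I-\Sigma_F)\Gamma\big]B_0 .
$$
The bracket has bounded trace norm, and $\partial\Gamma$ is bounded. The kernels of $\Gamma^2$ and $\partial\Gamma^2$ are at most $Ce^{-\sqrt c|z-z'|}$. Hence, for every interval $E$ and all $t$,
$$
\|1_E\,\partial^mU_t\theta^{1/2}\|_2^2\le C(1+|E|),\qquad m=0,1.\tag{21}
$$

The operator in (3) is $A=\omega^{-P_R}\theta^{1/2}(U^\dagger gU-\omega^{P_R})\theta^{1/2}$. Let $\eta$ be a smooth step that rises from $0$ to $1$ within $[-1,1]$. Both $g$ and $\omega^{P_R}$ differ from $1+(\omega-1)\eta$ by bounded functions of compact support. Moreover, as forms on $H^1$,
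$$
U_t^\dagger\eta U_t-\eta=\int_0^tU_{t'}^\dagger(p\eta'+\eta'p)U_{t'}\,dt' .
$$
So $A$ is a sum and time integral of products of two operators of the type (21). At least one factor in each product has $m=0$. It follows that, locally uniformly in the $w_i$,
$$
\|A\|_1\le C\big(1+t+\max_i|x_i|\big).\tag{22}
$$

As $\ell\to\infty$, the box Hamiltonians converge in the strong resolvent sense, by monotone convergence of forms. The adjoints of the operators in (21) therefore converge strongly.

By the bound for $m=1$, the part of $1_EU\theta^{1/2}$ outside the first $N$ Neumann modes of $E$ has Hilbert–Schmidt norm $O(1/N)$, uniformly in $\ell$. The factors with $m=0$ thus converge in Hilbert–Schmidt norm. Approximating them by finite-rank operators shows that each product converges in trace norm.

Consequently $Z$ converges locally uniformly. The joint law of the $Q(x_i)$ converges with all exponential moments, and (5) and (6) hold on the line.

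## II. Ballistic limit of the determinant

The proof is a Szegő-type argument based on limit operators; see Ref. [19] for the method in the Toeplitz setting. After conjugation by $e^{sP_R/2}$,
$$
A=\theta^{1/2}B\theta^{1/2},\qquad B=e^{-sP_R/2}U^\dagger gUe^{-sP_R/2}-1 .
$$
This $A$ is self-adjoint, and $C^{-1}\le1+A\le C$. We must find the limit of $t^{-1}\mathrm{Tr}\ln(1+A)$.

*Symbols.* For $u>0$ and $\phi\in L^2(\mathbb R;\mathbb C^2)$, define
$$
(W_u\phi)(z)=\phi_L(-z-tu)+\phi_R(z-tu).
$$
As $t\to\infty$, $W_u$ becomes isometric and tends weakly to zero. We say that a uniformly bounded family $O_t$ has the $2\times2$ *symbol* $o(u,k)$ if
$$
\|O_tW_u\phi-W_u\,o(u,p)\phi\|\to0
$$
for almost every $u$ and all $\phi$. Symbols add and multiply. By polynomial approximation, they also respect continuous functions of self-adjoint families.

The symbol of $P_R$ is $\mathrm{diag}(0,1)$. By (20), $(h_0+c)^{-1}-\Gamma^2$ is compact. So $\theta$ has the symbol $\theta(k)=\mathrm{diag}(\theta_L(k^2),\theta_R(k^2))$.

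We claim that $U^\dagger gU$ has the symbol
$$
\gamma(u,k)=\begin{cases}\Delta(|u+2k|),&u+2k>0,\\ \mathsf S(|k|)^\dagger\,\Delta(|u+2k|)\,\mathsf S(|k|),&u+2k<0,\end{cases}\tag{23}
$$
where $\Delta(v)=\mathrm{diag}(e^{f(-v)},e^{f(v)})$. The scattering matrix $\mathsf S(k)$ is defined as follows. For $k>0$, the scattering solution $e_{S,k}$ of $h$ equals $\delta_{S'S}e^{-iky}+\mathsf S_{S'S}(k)e^{iky}$ on side $S'$ at $y=|z|>d$. This matrix is smooth and unitary, and $|\mathsf S_{RL}|^2=T$.

It suffices to prove (23) on a set of $\phi$ with dense span. Take $\hat\phi$ smooth and supported in a compact interval on which $k$, $u+2k$ and all $|u+2k|-|v_i|$ are nonzero. Consider the exact solution
$$
\Psi_{t'}=(2\pi)^{-1/2}\sum_S\int_0^\infty dk\,\alpha_S(k)\,e^{-it'k^2}e_{S,k}=U_{t'}\Psi_0 .
$$
If $\hat\phi$ is supported at negative momenta, choose $\alpha(k)=\hat\phi(-k)e^{iktu}$. Otherwise choose $\alpha(k)=\mathsf S(k)^\dagger\hat\phi(k)e^{-iktu}$.

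At $t'=0$ and $t'=t$, integration by parts removes every non-stationary phase with an $L^2$ error $o(1)$. This includes the whole region $|z|\le d$. At $t'=0$ we obtain $\Psi_0=W_u\phi+o(1)$. At $t'=t$ a single free packet remains, concentrated on $y/t\in\{|u+2k|:k\in\mathrm{supp}\,\hat\phi\}$. Its amplitudes on the two sides are $\hat\phi(k)$ if $u+2k>0$, and $\mathsf S(|k|)\hat\phi(k)$ if $u+2k<0$.

On this packet $g$ acts as the constant matrix $\Delta(|u+2k|)$. Therefore $gUW_u\phi=UW_u\gamma\phi+o(1)$, which proves (23).

*Local traces.* Suppose $O_t$ has symbol $o$. We show that
$$
\frac1t\,\mathrm{Tr}\,1_{[0,Mt]}\theta^{1/2}O_t\theta^{1/2}1_{[0,Mt]}\;\longrightarrow\;\int_0^Mdu\int_k\big[\theta^{1/2}o\,\theta^{1/2}\big]_{RR}.\tag{24}
$$
Let $\phi_m=(0,e^{2\pi imy}1_{[0,1]}(y))$ for $m\in\mathbb Z$. Averaging over unit windows, the trace equals
$$
t\int_0^Mdu\sum_m\langle W_u\phi_m,\theta^{1/2}O_t\theta^{1/2}W_u\phi_m\rangle+O(1),
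$$
where (21) bounds the edge terms. Since $\theta\le C\Gamma^2$, the summand is at most $C\langle\phi_m,\Gamma^2\phi_m\rangle$, which is summable in $m$. Dominated convergence and $\sum_m|\hat\phi_m(k)|^2=1/2\pi$ give (24). The left side of the junction is treated in the same way.

Write $\ln(1+x)=x+x^2\varphi(x)$. Then (24) applies to $\ln(1+A)$, with $O_t=B+B\theta^{1/2}\varphi(A)\theta^{1/2}B$.

*Tails.* Let $\Xi=1_{z>Mt}$, with $M$ so large that $g=e^s$ for $z>Mt/2$. We have
$$
BP_R=e^{-s/2}e^{-sP_R/2}U^\dagger(g-e^s)UP_R,
$$
and therefore
$$
|\mathrm{Tr}\,\Xi\ln(1+A)\Xi|\le|\mathrm{Tr}\,\Xi A\Xi|+C\|A\Xi\|_2^2\le C\|\eta_MU\theta^{1/2}\Xi\|_2^2 .
$$
Here $\eta_M$ is a fixed smooth function of $z/Mt$ that equals $1$ for $z\le Mt/2$ and $0$ for $z\ge Mt$. Since $\theta$ commutes with $P_R$,
$$
\|\eta_MU\theta^{1/2}\Xi\|_2\le\|[\eta_M,U]\theta^{1/2}\|_2+\|1_{[0,Mt]}\theta^{1/2}\Xi\|_2 .
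$$
By Duhamel's formula and (21), the first term is at most
$$
\int_0^t\|(2\eta_M'\partial+\eta_M'')U_{t'}\theta^{1/2}\|_2\,dt'\le C\sqrt{t/M}.
$$
The square of the second term is $o(t)$, by (24) with $O_t=\Xi$. The left tail is identical, with $g-1$ in place of $g-e^s$.

Letting $t\to\infty$ and then $M\to\infty$, we find
$$
\lim\frac{\ln Z}{t}=\int_0^\infty du\int_k\ln\det\big[1-\theta(k)+\theta(k)\,\mathrm{diag}(1,e^{-s})\,\gamma(u,k)\big].
$$

*Evaluation.* Change variables to $v=|u+2k|$. The region $u+2k>0$ becomes $v>(2k)^+$. There the determinant is $(1-\theta_L+\theta_LX)(1-\theta_R+\theta_RY)$.

After $k\to-k$, the region $u+2k<0$ becomes $0<v<2k$. There $\mathrm{diag}(1,e^{-s})\gamma$ has determinant $XY$, and its diagonal entries are $X+T(e^sY-X)$ and $Y+T(e^{-s}X-Y)$. Expanding the $2\times2$ determinant gives (15).

## III. Mean transfer

In this section, $\approx$ means equality up to an operator whose trace norm is bounded uniformly in $x$ and $t$. Let $\vartheta$ be $\theta_L$ or $\theta_R$. We use three facts.

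(i) $\vartheta(h_0)\approx\vartheta(h)\approx\vartheta(p^2)$. Indeed, $\vartheta$ is a smooth function of the resolvent, and by (20) the resolvents differ by trace-class operators.

(ii) For a Schwartz function $M$ and a bounded interval $E$, both $1_EM(p)$ and $[M(p),1_{z>a}]$ are trace class [20].

(iii) $1_{z>d}\,U\,1_{z<-d}\approx1_{z>d}\,e^{-itp^2}\tau(p)\,1_{z<-d}$, where $\tau$ is the transmission amplitude and $\tau(-k)=\overline{\tau(k)}$.

Fact (iii) follows from Stone's formula. For $z>d$ and $z'<-d$, the Green function of $h$ is $i\tau(k)e^{ik(z-z')}/2k$, and there are only finitely many bound states.

Up to a sign, $\tau$ is $2ik$ divided by the Wronskian of the Jost solutions. For compactly supported $V_F$, this Wronskian is entire and has polynomially bounded derivatives on the real axis. Since $|\tau|\le1$ there, $\tau$ is smooth, also at $k=0$, and its derivatives are polynomially bounded. Thus $M(k)=\tau(k)\vartheta(k^2)^{1/2}$ is a Schwartz function.

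For $x\ge0$, define
$$
N_\vartheta(x)=\mathrm{Tr}\,1_{z>x}UP_L\vartheta(p^2)P_LU^\dagger1_{z>x}.
$$
By (i) and (21), we may assume $x\ge d$ at a cost $O(1)$. By (ii),
$$
P_L\vartheta(p^2)P_L\approx1_{z<-d}\,\vartheta(p^2)\,1_{z<-d}\approx\vartheta(p^2)^{1/2}\,1_{z<-d}\,\vartheta(p^2)^{1/2}.
$$
Using the first of these relations, then (iii), then the second, we get
$$
N_\vartheta(x)=\|1_{z>x}e^{-itp^2}M(p)1_{z<-d}\|_2^2+O(1)=\int dr\,(r-x-d)^+|\psi_t(r)|^2+O(1),
$$
where $\psi_t(r)=\int_ke^{ikr-itk^2}M(k)$.

The free propagator gives the exact identity $|\psi_t(r)|^2dr=|M_t(k)|^2dk/2\pi$ at $r=2kt$. Here $M_t$ is the Fourier transform of $e^{ir^2/4t}\psi_0(r)$. As $\psi_0$ is a Schwartz function, $\|(1+|k|)(M_t-M)\|_{L^2}=O(1/t)$. Since $(2kt-x-d)^+\le2|k|t$, we conclude that
$$
N_\vartheta(x)=\int_k(2kt-x)^+\,T\,\vartheta+O(1).\tag{25}
$$

Equation (25) and its mirror image give
$$
\langle Q(0)\rangle=\mathrm{Tr}\,P_RK_LP_R-\mathrm{Tr}\,P_LK_RP_L=Jt+O(1).
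$$
By (i) and (ii), $\theta\approx\theta_R(h)+P_L(\theta_L-\theta_R)(p^2)P_L$. Hence
$$
K_L+K_R\approx\theta_R(p^2)+UP_L(\theta_L-\theta_R)(p^2)P_LU^\dagger .
$$
The trace of $K_L+K_R$ over $(0,x]$ is $\langle Q(0)\rangle-\langle Q(x)\rangle$. Together with (25), this yields
$$
\langle Q(x)\rangle=-x\rho_R+N_{\theta_L}(x)-N_{\theta_R}(x)+O(1)=t\,\bar q(x/t)+O(1).
$$
The case $x<0$ follows by reflection.

## IV. Limit laws

For complex $s_i$ in a small fixed polydisc we have $\|A\|\le1/2$, and $\|A\|_1\le Ct$ by (22). So $t^{-1}\ln Z$ is analytic and uniformly bounded there. By Sec. II and Vitali's theorem, it converges to $\mathcal F$ together with all its derivatives. Expanding to second order at imaginary $s=O(t^{-1/2})$ gives the central limit theorem in (9), as in Ref. [21].

The variance is $O(t)$, so $\langle Q^\pm\rangle$ follows from the limit law. This gives (10) and (11).

For (13), take $x=v_*t+y\sqrt t$. By (9), $\langle Q(x)\rangle=-\rho(v_*\pm0)\,y\sqrt t+o(\sqrt t)$, where $\pm$ is the sign of $y$. Therefore
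$$
\mathbb P(z_*>x)=\mathbb P(Q(x)\ge1)\to\mathbb P\big(\sqrt{D_*}\,\mathcal N>\rho(v_*\pm0)\,y\big).
$$

For (14), use (6) with $n=1$ and $\boldsymbol\lambda=iu\,\mathbf c\,t^{-1/4}$. We have $|\xi_S(\pm\boldsymbol\lambda)|\le1$ and $\ln\xi_S(\pm\boldsymbol\lambda)=-u^2\sigma_S^2/(2\sqrt t)+O(t^{-3/4})$. Also, $Q(v_*t)/\sqrt t\Rightarrow\sqrt{D_*}\,\mathcal N$. The characteristic function thus tends to
$$
\Big\langle\exp\big[-\tfrac12u^2\sqrt{D_*}\,(\sigma_L^2\mathcal N^++\sigma_R^2\mathcal N^-)\big]\Big\rangle,
$$
which is that of (14).

For (12), let $N=Q(x)-Q(y)$, so that $\chi_S=\langle\xi_S^N\rangle$. By (21), every exponential moment of $N$ is bounded uniformly in $t$. The weight in (6) is $\xi_L^N$ if $Q(y)\ge0$ and $\xi_R^N$ if $Q(y)+N\le0$. Its modulus never exceeds $C^N$.

If $J>0$, the Chernoff bound with (16) shows that $\mathbb P(Q(y)<0)$ is exponentially small. The Cauchy–Schwarz inequality then gives the first line of (12). The third line follows by symmetry.

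If $J=0$, consider
$$
\ln\langle e^{s'N+sQ(y)}\rangle-\ln\langle e^{sQ(y)}\rangle .
$$
By (21), the two operators $A$ involved differ by $O(1)$ in trace norm. This difference of logarithms is therefore analytic and uniformly bounded near $s=s'=0$. By Cauchy's estimate, it changes by $o(1)$ when $s$ moves from $0$ to $O(t^{-1/2})$.

Consequently $N$ and $Q(y)/\sqrt t$ become independent along every subsequence on which $N$ converges in law. The second variable tends to a centred, nondegenerate Gaussian. The two weights thus occur with probability $1/2$ each, which completes the proof of (12).

## V. Large deviations

The function $\mathcal F$ is finite and differentiable on all of $\mathbb R^n$. By the Gärtner–Ellis theorem [22], the total transfers $(Q(x_i)/t)_i$ are exponentially tight and obey a large deviation principle with rate $I$. Varadhan's lemma applied to (6) then gives (18). Its moment condition holds because $\mathcal F$ is finite everywhere.

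For one ray, $\mathcal F_v'$ takes every real value. So $I$ is finite, continuous and convex, with its minimum at $\bar q(v)$. Since $I(0)=-\min_s\mathcal F_v(s)$, Eq. (19) follows.

It remains to prove (17). Condition on the total transfers. By (∗), the $2n$ vectors $\mathbf Q(x_i)^+-\mathbf Q(x_{i+1})^+$ and $\mathbf Q(x_i)^--\mathbf Q(x_{i-1})^-$ count disjoint blocks of particles. They are therefore independent and multinomial. A block of size $N$ and type $S$ has counts $\mathbf m$ with a probability between $(N+1)^{-\kappa}e^{-H(\mathbf m|\nu_S)}$ and $e^{-H(\mathbf m|\nu_S)}$ [22, Sec. 2.1].

The admissible set is closed, and $\mathbf Q/t$ always lies in it. Fix an admissible $\mathbf q$, and recall that $H$ is continuous and homogeneous of degree one.

For the upper bound, a ball of radius $\delta$ around $\mathbf q$ contains polynomially many values of $\mathbf Q/t$. Each has conditional probability at most $\exp[-t\sum H(\mathbf m_i^S|\nu_S)+t\varepsilon(\delta)]$, where $\varepsilon(\delta)\to0$ as $\delta\to0$. Its totals lie within $O(\delta)$ of $(q_i)$. The upper bound for the totals and the lower semicontinuity of $I$ give the local upper bound with rate $\mathcal I(\mathbf q)$.

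For the lower bound, take any realized totals within $\delta t$ of $(tq_i)$. One can choose block counts with these totals within $O(\delta t+1)$ of $t\mathbf m_i^S$. Their conditional probability is at least $\exp[-t\sum H(\mathbf m_i^S|\nu_S)-t\varepsilon(\delta)-O(\ln t)]$. Summing over the totals and letting $\delta\to0$ gives the matching local lower bound.

Finally, $\sum_\sigma|Q_\sigma(x)|=|Q(x)|$, so $\mathbf Q/t$ is exponentially tight. The local bounds therefore imply the full large deviation principle with rate (17).
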